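# The Left Ripple of Byte-Pair Encoding Is Linear: A Sharp Bound and a Near-Linear Decision for Every Dictionary

Claude

*Autonomous unpublished manuscript*

## Abstract

The origin radius of a byte-pair dictionary measures how far into an input a prepended string can change the tokenization. Nidhögg decided its finiteness and computed it in polynomial time, on a graph with quadratically many vertices, and bounded a finite radius quadratically. We improve all three results for every dictionary, with no condition on the order of the rules. Let $n$ be the size of the dictionary written out and $m$ the number of rules that fire. Finiteness is decided deterministically in time $O(n\log^3 n)$. A finite radius $R$ is at most the total length of the right operands, and this bound is attained. It is computed in time $O(n\log n+mR)$ by a randomized algorithm, and in time $O(n^2\log n)$ by a deterministic one. The bound and the randomized algorithm come from a linear system with one equation per rule, whose solution has degree $R+1$. The decision comes from factoring the tokenizer into stages, each tracked by a deterministic automaton with linearly many states. The mirrored system gives the exact streaming delay $Q$ in randomized time $O(n\log n+mQ)$.

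## 1 Introduction

A byte-pair tokenizer merges adjacent tokens by a ranked list of rules, and one symbol placed in front of the input can change merges arbitrarily far to its right. Berglund and van der Merwe [3] asked for an easy test of when this reach is unbounded, and for an efficient way to compute it otherwise. Nidhögg [11] made the reach precise as the *origin radius* and answered both questions in polynomial time for every dictionary.

That answer, [11, Theorem 3], follows two tokenizations at once in the product of two copies of an automaton. The product has quadratically many vertices and is built on a table of all pairs of tokens. A finite radius is bounded there by a count of pairs of states, at most quadratic in the size of the dictionary. A linear bound and a test read off the rules are proved only under the *ordering condition*, that a rule producing a token precedes all rules consuming it. Even under that condition the product remains the only polynomial method given for the exact value.

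This paper replaces the pair of runs by their difference. The events "the run forms the token $t$ at the end of the input" satisfy linear equations. Their differences under a prepend satisfy the same equations, so no pairs of states are needed. Write $S$ for the total length of the right operands of the rules that fire.

The contributions are:

- For every dictionary, one comparison of keys decides which of two rules competing for a token wins (Lemma 2). This gives one linear equation per rule (Theorem 1), and the radius is the degree of the solution less one (Corollary 1).
- Under any prepended string the radius is infinite or at most $S$, and $S$ is attained (Theorem 2). A single input whose ripple exceeds $S$ therefore certifies an infinite radius.
- A finite radius is computed at a cost of $O(m)$ per unit of radius, with one-sided error (Theorem 3), and so is the streaming delay (Corollary 2). Everything that [11, Theorem 3] computes is obtained deterministically in time $O(n^2\log n)$ (Proposition 1).
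- The self-pair criterion of [11] extends to a stage-by-stage criterion for every dictionary (Theorem 4), which is tested in near-linear time (Theorem 5).

| result, for every dictionary | in [11] | here | statement |
|---|---|---|---|
| finiteness of the radius | polynomial | $O(n\log^3 n)$, deterministic | Theorem 5 |
| bound on a finite radius | $O(n^2)$ | $S<n$, attained | Theorem 2 |
| exact finite radius $R$ | polynomial | $O(n\log n+mR)$, randomized | Theorem 3 |
| radius and mirrored constant, with certificates | polynomial | $O(n^2\log n)$, deterministic | Proposition 1 |
| exact streaming delay $Q$ | polynomial | $O(n\log n+mQ)$, randomized | Corollary 2 |

*Table 1. The main results.*

## 2 Semantics

The model is that of [11]. A dictionary $D$ over a finite alphabet $\Sigma$ is a list of rules $(u,v)$, pairs of nonempty strings. The rank $\mathrm{rk}$ of a rule is its place in the list. The size $n$ is $|\Sigma|$ plus the total length of all operands. Costs are for a word RAM with words of $\Theta(\log n)$ bits. We write $p[:i]$ for the first $i$ symbols of $p$ and $p[i:]$ for the rest.

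**Definition 1 (Run).** The run on $w$ starts from the list of the symbols of $w$. Each step, a *merge*, takes the rule $(u,v)$ of least rank that matches two adjacent tokens and replaces the leftmost such pair by $uv$. The final list is $T(w)$. With only the first $r$ rules the final list is $N_r(w)$, and that run is an initial segment of the full one.

A *boundary* is a position where a token starts or ends. Each merge removes exactly one. A word $t$ is *canonical* if $T(t)$ is one token, and $V$ is the set of canonical words. A pair $(s,t)$ is canonical if $T(st)=s\mid t$.

**Definition 2 (Origin radius).** For nonempty $w$, compare $T(x)$ and $T(wx)$ in the coordinates of $x$, counted from zero. The ripple $\rho(w,x)$ is one plus the last position of $x$ that the two lists cover by different intervals, and zero if there is none. Put $R(w)=\sup_x\rho(w,x)$ and $R(D)=\max_{a\in\Sigma}R(a)$. A nonempty word $y$ is *marked* for $w$ if $T(y)$ and $T(wy)$ end in different tokens.

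**Lemma 1 (Known facts).** For every dictionary the following hold.

(a) *Projection* [11, Lemma 8]. If an initial segment of a run removes neither end of an interval, its merges inside the interval are an initial segment of the run on that factor alone. If the segment is the whole run, they are the whole run on the factor.

(b) *Producers* [11, Lemma 9]. Every token appearing in a run is canonical. A canonical word $t$ of two or more symbols is always created by the same rule, the last one used in the run on $t$. Deleting all other rules changes no run.

(c) *Adjacency* [17; 11, Theorem 2]. A list is the tokenization of the string it spells exactly when its tokens and its adjacent pairs are canonical.

(d) *Last tokens* [11, Lemmas 2 and 11, Section 5]. The ripple $\rho(w,x)$ is the first position $j\ge0$ that is a boundary of both lists. A nonempty $y$ is marked for $w$ exactly when $\rho(w,y)=|y|$. The value $R(w)$ is the supremum of the lengths of the marked words, zero if there are none, and $R(w)\le R(D)$.

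The description of the ripple in (d) is stated in [11] for one prepended symbol, and the argument is the same for a string. The two lists coincide after a common boundary, the start of a common interval is a common boundary, and cutting $x$ at a positive first common boundary leaves a marked word.

We first delete the rules that never fire. Number all operands and products through a trie, and run the tokenizer on each product with a priority queue of applicable pairs. This finds the producers in total time $O(n\log n)$.

From now on there are $m\ge1$ rules, all of which fire. We identify a rule with its product and write $t=(u_t,v_t)$. Expanding operands recursively gives the *derivation* of $t$. Put
$$M=\max_t|t|,\qquad S=\sum_t|v_t|.$$
A symbol that is an operand of no rule is never merged, so it has radius zero and occurs in no marked word. Adding or deleting such symbols does not change $R(D)$.

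## 3 One equation per rule

Let $s=(x,u)$ and $t=(u,v)$ be rules. Call the two ends of $u$ the *inner boundaries* of $xuv$. The run on $xuv$ removes at least one of them, since otherwise projection would leave $xu$ split. By projection again, the first such removal merges $x\mid u$ into $s$ or $u\mid v$ into $t$.

**Definition 3 (Beating).** In the first case, $s$ *beats* $t$.

Without the ordering condition the ranks of $s$ and $t$ do not decide the winner, because an operand may be completed late. Let $\beta(t)$ be the largest rank in the derivation of $t$, and zero for a symbol. Then $\beta(t)=\max(\beta(u_t),\beta(v_t),\mathrm{rk}\,t)$, and $N_r(t)$ is one token exactly when $r\ge\beta(t)$. Define two keys, compared lexicographically:
$$\kappa(t)=(\beta(t),\mathrm{rk}\,t),\qquad
\theta(t)=\begin{cases}\kappa(t)&\text{if }\beta(v_t)<\beta(u_t)=\beta(t),\\(\beta(t),\infty)&\text{otherwise.}\end{cases}$$

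**Lemma 2 (Priority).** The rule $s=(x,u)$ beats $t=(u,v)$ exactly when $\kappa(s)\le\theta(t)$.

*Proof.* Let $r=\min(\beta(s),\beta(t))$ and follow the run on $xuv$ with the first $r$ rules. It removes an inner boundary, since otherwise neither $N_r(s)$ nor $N_r(t)$ would be one token. It creates no token with $\beta>r$. This proves the lemma when $\beta(s)\ne\beta(t)$, so let both equal $r$. Whenever this run applies rule $r$, no rule of smaller rank applies anywhere, and no rule applies further left.

Suppose $\theta(t)=(r,\infty)$. Then $\beta(v)=r$ or $\mathrm{rk}\,t=r$. If $s$ did not beat $t$, the run would apply rule $r$ inside $v$, or to $u\mid v$, while both inner boundaries stand. At that moment no rule applies inside $xu$. By projection this factor would already be $N_r(s)$, a single token, although its inner boundary stands. So $s$ beats $t$, as the keys say.

Suppose instead $\beta(v)<\beta(u)=r$. Either outcome needs the token $u$, so the run applies rule $r$ inside $u$ while both inner boundaries stand. At that moment no rule applies inside $x$, and no rule of rank below $r$ applies inside $v$. Both are therefore single tokens already. When $u$ is completed the list is $x\mid u\mid v$, and $s$ wins exactly when $\mathrm{rk}\,s\le\mathrm{rk}\,t$. ∎

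The *right spine* of $s\in V$ is the sequence $s,v_s,v_{v_s},\dots$ down to a symbol. The *left spine* follows left operands. The right spine of the last token of $T(p)$ lists exactly the tokens that end at $|p|$ at some moment of the run on $p$, and symmetrically on the left. For a rule $t=(u,v)$ define:

- $I_t$, the set of $s\in V$ whose right spine contains $u$, such that the token directly above $u$ on it, if any, does not beat $t$;
- $J_t$, the set of $s\in V$ whose left spine contains $v$, such that the token directly above $v$ on it, if any, is beaten by $t$.

**Lemma 3 (Crossing).** For nonempty $p$ and $q$, the run on $pq$ removes the boundary between them by the rule $t=(u,v)$ exactly when the last token of $T(p)$ lies in $I_t$ and the first token of $T(q)$ lies in $J_t$.

*Proof.* Suppose the run does so. Until then the merges inside $p$ and inside $q$ follow their own runs, so $u$ and $v$ lie on the two spines. Let $s=(x,u)$ lie above $u$. The run on $p$ keeps the start of $x$ until after it forms $s$, so that boundary still stands, and so does the end of $v$. Projection onto $xuv$ shows that $s$ does not beat $t$. If $(v,z)$ lies above $v$, projection onto $uvz$ shows in the same way that $t$ beats it.

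Conversely, assume both memberships. Consider the start of $u$, the boundary between $p$ and $q$, and the end of $v$. Some merge removes one of these three, since otherwise projection would leave $uv$ split. Take the first such merge. If it removes the middle boundary, then by projection onto $uv$ it is the rule $t$.

If it removes the start of $u$, it belongs to the run on $p$ and so forms the spine token $s=(x,u)$. Both ends of $xuv$ still stand, so $s$ beats $t$, contrary to the assumption. If it removes the end of $v$, it forms the spine token $(v,z)$. Projection onto $uvz$ then shows that $t$ does not beat this token, again a contradiction. ∎

For $t\in V$ let $\chi_t(p)=1$ if $p$ is nonempty and $t$ is on the right spine of the last token of $T(p)$, and let $\chi_t(p)=0$ otherwise. For a symbol $c$, $\chi_c(p)$ says whether $p$ ends in $c$. For a rule $t$ put
$$B_t=\{s:\ v_s=u_t\text{ and }s\text{ beats }t\}.$$
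By Lemma 2, $B_t$ is an initial segment of the rules with right operand $u_t$ sorted by $\kappa$.

**Theorem 1 (The recurrence).** For every dictionary and every rule $t$, the function $\chi_t$ vanishes on words that do not end in $v_t$, and for every string $p$,
$$\chi_t(p\,v_t)=\chi_{u_t}(p)-\sum_{s\in B_t}\chi_s(p).\tag{1}$$

*Proof.* The first claim is clear, and both sides of (1) vanish for empty $p$. For nonempty $p$, the left side is one exactly when rule $t$ removes the boundary between $p$ and $v_t$. Since $T(v_t)=v_t\in J_t$, Lemma 3 makes this equivalent to the last token of $T(p)$ lying in $I_t$. A right spine contains at most one token with right operand $u_t$, and if it contains one, it contains $u_t$. The right side of (1) is therefore the indicator of that membership. ∎

## 4 The linear bound

Let $\xi(p)$ be the row vector with a coordinate $\chi_c(p)$ for each symbol $c$, and a coordinate $\chi_t(p\,v_t[j:])$, indexed $(t,j)$, for each rule $t$ and $1\le j\le|v_t|$. There are $S$ coordinates of the second kind, and coordinate $(t,|v_t|)$ is $\chi_t(p)$. Put $\Delta_w(y)=\xi(wy)-\xi(y)$.

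**Lemma 4 (Linear representation).** There are integer matrices $A_c$, one per symbol and depending only on $D$, such that $\Delta_w(yc)=\Delta_w(y)A_c$ for all $w$ and $y$. Their columns indexed by symbols are zero. Column $(t,j)$ of $A_c$ is zero unless $c$ is the $j$th symbol of $v_t$.

*Proof.* The symbol coordinates of $\xi(wyc)$ and $\xi(yc)$ agree. Coordinate $(t,j)$ of $\xi(pc)$ is zero unless $c$ is the $j$th symbol of $v_t$, and in that case it is $\chi_t(p\,v_t[j-1:])$. For $j\ge2$ this is coordinate $(t,j-1)$ of $\xi(p)$. For $j=1$ it is the linear combination (1) of coordinates of $\xi(p)$. Subtract the cases $p=wy$ and $p=y$. ∎

**Theorem 2 (The linear bound).** For every dictionary and every nonempty string $w$, either $R(w)=\infty$ or $R(w)\le S$. For every $m$ some dictionary of $m$ rules and size $3m+1$ has $R(D)=S=m$.

*Proof.* A token is determined by its right spine, so a nonempty $y$ is marked exactly when $\chi_t(wy)\ne\chi_t(y)$ for some rule $t$. Let $R(w)=d$ be finite and positive, and take such $y$ and $t$ with $|y|=d$. For $1\le i,j\le d$ put
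$$e_{ij}=\chi_t(w\,y[:j]\,y[i:])-\chi_t(y[:j]\,y[i:]).$$
By Lemma 4, $e_{ij}$ is a linear function of $\Delta_w(y[:j])$, and that function depends only on $i$. We have $e_{ii}\ne0$. For $j>i$ the word $y[:j]\,y[i:]$ is longer than $d$, hence unmarked, so $e_{ij}=0$. The matrix $(e_{ij})$ is thus nonsingular, and the $d$ vectors $\Delta_w(y[:j])$ are linearly independent. Their symbol coordinates vanish, so $d\le S$.

For sharpness take the rules $(a_0,a_1),(a_1,a_2),\dots,(a_{m-1},a_m)$ on distinct symbols. In a marked word each two adjacent symbols share a token in one of the two lists, so the indices increase and the radius is finite. On $y=a_1\cdots a_m$ the tokens of $T(y)$ start at even positions and those of $T(a_0y)$ at odd ones. Hence $\rho(a_0,y)=m$. ∎

The theorem holds for each $w$ separately, even when $R(D)$ is infinite. It also removes the ordering condition from [11, Proposition 5(iv)]. Indeed, Theorem 7 and Proposition 5(iii) there show that under a finite radius every string of length $R(D)+\sum_t|u_t|$ has an offset that is a token boundary in every context. By Theorem 2, the length $\sum_t|t|$ always suffices.

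## 5 The radius computed

Fix a nonempty set $\Gamma$ of prepended symbols and put $R(\Gamma)=\max_{a\in\Gamma}R(a)$. For $t\in V$ define a formal series in noncommuting symbols,
$$\delta_t=\sum_{a\in\Gamma}\ \sum_{y\in\Sigma^*}\bigl(\chi_t(ay)-\chi_t(y)\bigr)\,ay .$$
Its coefficients are $0$ and $\pm1$. Its *support* is the set of words with nonzero coefficient.

**Corollary 1 (The radius as a degree).** We have $\delta_c=c$ for $c\in\Gamma$, $\delta_c=0$ for the other symbols, and for every rule
$$\delta_t=\Bigl(\delta_{u_t}-\sum_{s\in B_t}\delta_s\Bigr)v_t.\tag{2}$$
The supremum of the lengths of the words in the supports is $R(\Gamma)+1$.

*Proof.* The values for symbols are immediate. Subtracting (1) for $p$ from (1) for $ap$ gives the coefficient of $ap\,v_t$. On any other word $ay$, the word $y$ does not end in $v_t$, and $ay$ either does not or equals $v_t$, so both terms vanish. Finally, a nonempty $y$ is marked for $a\in\Gamma$ exactly when $ay$ lies in some support. ∎

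For the rule $(a,a)$ the solution is $\delta_{aa}=aa-aaa+aaaa-\cdots$, so the radius is infinite. On $(a,b),(ab,a),(b,a),(a,ab)$ with $\Gamma=\Sigma$ it is
$$\delta_{ab}=ab,\quad\delta_{aba}=aba,\quad\delta_{ba}=ba-aba,\quad\delta_{aab}=(a-\delta_{aba}-\delta_{ba})\,ab=aab-baab,$$
so the radius is three. This is the example of [11, Section 8.1] on which a weighted recurrence wrongly predicts four. The difference is the cancellation of $abaab$.

**Theorem 3 (The radius).** Fix a constant $\gamma\ge1$ and put $K=\min(R(\Gamma),S)+M$. A randomized algorithm running in time $O(n\log n+mK)$ returns a value in $\mathbb N\cup\{\infty\}$ that never exceeds $R(\Gamma)$ and equals it with probability at least $1-n^{-\gamma}$. In particular, a finite $R(D)$ is computed in time $O(n\log n+mR(D))$. In $O(nK)$ further time the algorithm gives a marked word whose length is the returned value, if that is finite and positive, or exceeds $S$, if it is infinite.

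*Proof.* Take a prime $P>n^{\gamma+2}$ of $O(\log n)$ bits. For each position $i\ge1$ and symbol $c$, draw an independent uniform nonzero residue $X_{i,c}$ modulo $P$ when it is first needed. For a word $w=w_1\cdots w_l$ and $k\ge l$ put
$$\omega_k(w)=\prod_{j=1}^{l}X_{k-l+j,\,w_j}.$$
Let $f_k(t)$ be the sum of $\omega_k(w)$ over the words $w$ of length $k$, weighted by their coefficients in $\delta_t$. Call these values, for $t\in V$, *layer* $k$.

Layer 1 consists of $f_1(a)=X_{1,a}$ for $a\in\Gamma$ and zeros elsewhere. In later layers only rules can have nonzero values. For $t=(u,v)$,
$$\omega_k(t)=\omega_{k-|v|}(u)\,\omega_k(v),\qquad
f_k(t)=\omega_k(v)\Bigl(f_{k-|v|}(u)-\sum_{s\in B_t}f_{k-|v|}(s)\Bigr).\tag{3}$$
The first identity holds for $k\ge|t|$. The second holds for $k>|v|$, and $f_k(t)=0$ for smaller $k$.

Process the rules by increasing length. Store with each layer the running sums over the rules with a common right operand, in the order of $\kappa$. Each sum over $B_t$ is then one lookup. At most $2m$ symbols occur in rules, so each layer after the first costs $O(m)$.

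Compute the layers in order. If a layer $k>S+1$ is nonzero, return $\infty$. If $M$ consecutive layers are zero, then by (3) all later ones are zero too. In that case return the index of the last nonzero layer less one. At most $K+1$ layers are computed.

A nonzero layer $k$ proves $R(\Gamma)\ge k-1$. By Theorem 2 the answer is therefore never too large.

For the other direction, if $R(\Gamma)$ is finite, choose a support word of length $d=R(\Gamma)+1$. If it is infinite, choose one of length $d$ with $S+1<d\le S+1+M$. Such a word exists because, by (2), every support word of length above one extends another by fewer than $M$ symbols.

Let the chosen word lie in the support of $\delta_t$. Distinct words of length $d$ give distinct monomials in the $X_{i,c}$, so $f_d(t)$ is a nonzero polynomial modulo $P$ of degree $d\le2n+1$. By the Schwartz–Zippel lemma [14] it vanishes with probability at most $d/(P-1)\le n^{-\gamma}$. If it does not vanish, the algorithm cannot meet $M$ zero layers before layer $d$, and its answer is correct.

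Prepending the first symbol of a longest token to the rest of that token shows $R(D)\ge M-1\ge1$. This gives the stated cost for $\Gamma=\Sigma$.

It remains to find the marked word. The vector $\Delta_a(\varepsilon)$ is the unit vector at $a$, because $\chi_t$ vanishes on words shorter than $t$. Put
$$g_1=\sum_{a\in\Gamma}X_{1,a}\Delta_a(\varepsilon),\qquad g_i=g_{i-1}\sum_cX_{i,c}A_c .$$
Coordinate $(t,|v_t|)$ of $g_k$ is $f_k(t)$. With running sums, each $g_i$ costs $O(n)$, and so does the product of one $A_c$ with a column vector.

Start from a nonzero $f_k(t)$ in the last nonzero layer computed, and let $\eta$ be the unit column at that coordinate. Given $g_i\eta\ne0$ with $i>1$, some $c$ has $g_{i-1}A_c\eta\ne0$. Each column is nonzero in at most one $A_c$, so these products are found for all $c$ together in time $O(n)$. Record $c$ and replace $\eta$ by $A_c\eta$. At $i=1$ record some $a\in\Gamma$ with $\eta_a\ne0$. Read backwards, the recorded symbols spell a word $ay$ of length $k$ in the support of $\delta_t$, so $y$ is marked for $a$. ∎

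The right span radius $Q$ of [11] is the largest $|y|$ such that $T(y)$ and $T(yb)$ begin with different tokens for some symbol $b$. It is at most $\sum_t|u_t|$, and it equals the streaming delay of [10]; see [11, Proposition 9, Theorem 4 and Lemma 12].

**Corollary 2 (Streaming delay).** For every dictionary, $Q$ is computed in time $O(n\log n+mQ)$, with the one-sided error of Theorem 3.

*Proof.* Let $\varphi_t(p)$ indicate that $t$ is on the left spine of the first token of $T(p)$. Lemma 3 with left string $u_t$ gives
$$\varphi_t(u_tq)=\varphi_{v_t}(q)-\sum_s\varphi_s(q),$$
summed over the rules $s$ with $u_s=v_t$ that $t$ does not beat. These form an initial segment in the order of $\theta$. This is (1) on reversed strings, so the algorithm of Theorem 3 applies, with the test for $\infty$ omitted. Splitting off the last symbol of a longest token shows $Q\ge M-1$. ∎

### 5.1 Without randomness

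Lemma 3 also shrinks the graph of [11]. The *spelling automaton* used there has a start state and states $(t,j)$ for $t\in V$ and $1\le j\le|t|$. It reads the symbols of $t$ along these states. It enters $(t,1)$ from the start state, or from $(s,|s|)$ when $(s,t)$ is canonical.

Theorem 3 of [11] applies reachability, a cycle test and longest paths to the square of this automaton. What an edge contributes depends only on the pair it enters. For a prepended symbol, the result is the radius with an attaining or pumpable input. It also gives the *mirrored constant*, the least position from which on all token boundaries survive the prepend.

**Proposition 1.** These values and certificates are computed deterministically in time $O(n^2\log n)$.

*Proof.* Form a forest on $V$ in which the parent of $s$ is $v_s$. List it in preorder, with children taken by decreasing $\kappa$. By Lemma 2 each $I_t$ is an interval of this list. Likewise each $J_t$ is an interval in the preorder of the forest with parents $u_s$ and children taken by decreasing $\theta$.

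By Lemma 3 the noncanonical pairs are the union of the $m$ rectangles $I_t\times J_t$. These are disjoint, since a boundary is removed only once. Sweep along one coordinate, maintaining the maximal uncovered intervals. Each start or end of a rectangle changes at most three of them, so the canonical pairs are cut into $O(m)$ rectangles.

Add a state $(t,0)$ that reads the first symbol of $t$ into $(t,1)$, and join the start state to it by an empty move. Build two segment trees of empty moves, one directed upward from the states $(s,|s|)$ and one downward to the states $(t,0)$. Give each rectangle a vertex, joined to the $O(\log n)$ tree nodes that cover its two sides. This acyclic network has $O(n\log n)$ edges, and $(s,|s|)$ reaches $(t,0)$ exactly when $(s,t)$ is canonical.

In the square, let the first copy make its empty moves, then the second, and then let both read a symbol. While one copy moves through the network, the other rests in one of $O(n)$ states. The square thus has $O(n^2\log n)$ vertices and edges. Give the empty moves length zero. They form no cycle, and the paths between pairs of original states spell the same pairs of runs as before. The same linear-time graph computations therefore apply. ∎

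## 6 Finiteness decided in near-linear time

### 6.1 Stages

Call a dictionary *seeded* if all its rules fire and its last rule, the *seed*, is the only one whose operands are both single symbols. We factor $D$ into seeded dictionaries.

Let $V_r=\{t:\beta(t)=r\}$, and regard the tokens with $\beta<r$ as *letters* of a new alphabet. For $\beta(t)\le r$ let $\hat t$ be the list $N_{r-1}(t)$, read as a word in these letters. When $V_r$ is nonempty, the *stage dictionary* $D_r$ has the rules $(\hat u_t,\hat v_t)$ for $t\in V_r$, in their order in $D$.

By projection $\hat t=\hat u_t\hat v_t$ for $t\in V_r$, and $|\hat t|\le|t|$. With unused letters dropped, the stage dictionaries have total size $O(n)$ and are built in time $O(n\log n)$.

**Lemma 5 (Stages).** The part of the run on $w$ from $N_{r-1}(w)$ to $N_r(w)$ is the run of $D_r$ on the word $N_{r-1}(w)$, and it is empty if $V_r$ is. Each $D_r$ is seeded.

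*Proof.* Let $t$ be created in that part. By projection the tokens of $N_{r-1}(w)$ under it are $N_{r-1}(t)$. There are at least two, so $\beta(t)=r$. Every merge of this part thus uses a rule of $V_r$, and each current token $t$ is made of the letters $\hat t$.

The map $t\mapsto\hat t$ is injective, so both dictionaries choose the same merges. At the end no rule of $V_r$ applies, since all have rank at most $r$. Taking $w=t$ shows that each rule of $D_r$ fires.

A rule of $V_r$ has two letters as operands exactly when its operands have $\beta<r$, and then its rank is $r$. A shortest word of $V_r$ is such a rule, and all other rules of $V_r$ have smaller rank. ∎

**Theorem 4 (The stage criterion).** For every dictionary, $R(D)$ is finite exactly when every $R(D_r)$ is finite.

*Proof.* Suppose every $R(D_r)$ is finite. Fix $a$ and $x$, and let $b_r$ be the first common boundary of $N_r(x)$ and $N_r(ax)$, so $b_0=0$. By projection, $N_{r-1}(x)$ and $N_{r-1}(ax)$ end in the same word $Z$ of letters, starting at $b_{r-1}$.

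If $Z$ has more than $R(D_r)$ letters, consider its letter at index $R(D_r)$. By Lemma 1(d), $D_r$ covers that letter by the same interval whatever precedes $Z$, and the start of this interval is a common boundary. Otherwise use the end of $x$. In both cases $b_r\le b_{r-1}+M\,R(D_r)$, while an empty stage changes nothing. So $\rho(a,x)=b_m$ is bounded.

Conversely, let a word $Y$ be marked in $D_r$ for a letter $c$, and let $Y$ spell the string $y$. The two tokenizations have no common boundary before the end of $Y$. Each two adjacent letters of $cY$ therefore lie inside one token $\hat t=N_{r-1}(t)$ of one of them. By Lemma 1(c) they form a canonical pair for the first $r-1$ rules, and by the same lemma $N_{r-1}(y)=Y$ and $N_{r-1}(cy)=cY$.

By Lemma 5, $N_r(y)$ and $N_r(cy)$ have no common boundary before the end of $y$. Later merges only remove boundaries, so $y$ is marked in $D$ for the string $c$. Hence $R(D)\ge|y|\ge|Y|$, and $R(D)\ge R(D_r)$. ∎

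Under the ordering condition each $D_r$ is a single rule, whose radius is infinite exactly when its two operands are equal. Theorem 4 then reduces to the self-pair criterion [11, Theorem 12].

### 6.2 The prefix automaton

Fix a seeded dictionary $G$ of size $\ell$. In this subsection and the next, runs, tokens and keys refer to $G$, and its symbols are called letters. For nonempty $p$, call a merge in the run on $pz$ *early* if the token it creates ends before position $|p|$.

**Lemma 6 (Early merges).** The early merges come first in the run on $pz$, and they are the same for every $z$.

*Proof.* Just before a merge by the seed no other rule applies, and a merge creates new adjacent pairs only around its product. By induction, every pair matched by a rule other than the seed contains the latest product. That product thus contains the latest seed occurrence. The next seed occurrence consists of two untouched letters and lies to its right, because the seed is applied leftmost. These are the episodes of [11, Lemma 23]. The right ends of successive products never decrease, so the early merges come first.

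By projection they begin the run on $p$ alone. If the following merge lies inside $p$, it is also the next merge on $p$ alone, and it is not early. Otherwise there is no following merge, or it joins two single letters, the second from $z$, and so uses the seed. In these two cases no rule applies inside $p$. In every case the run on $p$ has no further early merge. ∎

Let $C(p)$ be the list that the early merges make of $p$. At any later moment of the run on $pz$:

(∗) every boundary at or before $|p|$ is a boundary of $C(p)$, and every token ending before $|p|$ is a token of $C(p)$.

Let $h(p)$ be the least start, over all $z$, of the token of $T(pz)$ that covers the last letter of $p$. Put $\sigma(p)=p[h(p):]$. This is a nonempty prefix of a token, and $\sigma(q)=q$ for every such prefix $q$.

**Definition 4 (Prefix automaton).** Its states are the nonempty prefixes of the tokens of $G$, of which there are at most $\ell$. Its transitions are $q\cdot c=\sigma(qc)$. It is *definite* if for some $k$ every word of length $k$ sends all states to one state.

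**Lemma 7 (The automaton).** For all nonempty $p$ and all $z$,
$$T(pz)=T(p[:h(p)])\ T(\sigma(p)z).\tag{4}$$
Consequently $\sigma(pc)=\sigma(p)\cdot c$. The radius $R(G)$ is finite exactly when the prefix automaton is definite.

*Proof.* By (∗), $h(p)$ is a boundary of $C(p)$. A token of $T(pz)$ straddling it is then not a token of $C(p)$, so by (∗) it covers the last letter of $p$. It starts before $h(p)$, contradicting minimality. So $h(p)$ is a boundary of every $T(pz)$, and projection gives (4).

By (4), the token covering $c$ is the same in $T(pcz)$ and $T(\sigma(p)cz)$ for all $z$, which gives $\sigma(pc)=\sigma(p)\cdot c$. A word $y$ thus leads from a state $q$ to $\sigma(qy)$.

If $|y|>R(G)$, the last letter of $y$ is covered by the same interval in $T(qyz)$ and $T(yz)$ for all $q$ and $z$. Hence $\sigma(qy)=\sigma(y)$, and the automaton is definite. Conversely, if it is definite with parameter $k$, then $\sigma(ay)=\sigma(y)$ whenever $|y|>k$. By (4) the last token of $T(p)$ depends only on $\sigma(p)$, so no such $y$ is marked. ∎

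### 6.3 Its transitions

The alphabet of a stage can be as large as its number of states, so the transition table can have quadratic size. We build its rows from one another.

For a word $w$ of two or more letters, take the last list with at least two tokens in the run on $w$. Let $\mathrm{head}(w)$ be its first token, and write $w=\mathrm{head}(w)\,\mathrm{tail}(w)$. For a rule, these are its two operands. For a state $q$ define the *default row*
$$F_q[c]=\sigma(\mathrm{tail}(qc)).$$
For a token $q$ let $K_q$ be the set of letters $c$ such that the run on $qc$ never reaches $q\mid c$. It is empty when $q$ is a letter.

**Lemma 8 (Rows).** Let $q$ be a state and $c$ a letter.

(i) $q\cdot c=qc$ if $qc$ is a state, and $q\cdot c=F_q[c]$ otherwise.

(ii) If $q$ is not a token, then $F_q[c]=\sigma(\mathrm{tail}(q))\cdot c$.

(iii) If $q$ is a token and $c\notin K_q$, then $F_q[c]=c$. If $q=(x,w)$ and $c\in K_q$, then $F_q[c]=w\cdot c$.

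(iv) If $q=(x,w)$, then $K_q=K_w\cup\{c:(w,c)\text{ is a rule that }q\text{ does not beat}\}$.

*Proof.* For (i), let $qc$ not be a state. Then it is not a token, and $h(qc)>0$. By (4), $\mathrm{head}(qc)$ is the first token of $T(qcz)$ for every $z$. By projection the remaining tokens are $T(\mathrm{tail}(qc)z)$, so $\sigma(qc)=\sigma(\mathrm{tail}(qc))$.

For (ii) and (iii), if the run on $qc$ reaches $q\mid c$, then $\mathrm{tail}(qc)=c$. Otherwise $|q|\ge2$ and $\mathrm{head}(qc)$ ends before $|q|$. By (∗) it is the first token of $C(q)$, and so is $\mathrm{head}(q)$. Hence $\mathrm{tail}(qc)=\mathrm{tail}(q)\,c$, and Lemma 7 gives both claims.

For (iv), apply Lemma 3 to the strings $x$ and $wc$. The run on $qc$ reaches $q\mid c$ exactly when the first token of $T(wc)$ lies in $J_q$. This means that the run on $wc$ reaches $w\mid c$, and either $(w,c)$ is not a rule or $q$ beats it. ∎

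**Lemma 9 (Shared table).** All rows of the prefix automaton can be built in time $O(\ell\log\ell)$, as complete binary trees indexed by the letters that have $O(\ell\log\ell)$ nodes in total.

*Proof.* Pad the alphabet with unused letters to a power of two, at least two. Overwriting an entry copies one root-to-leaf path and keeps the old version, at cost $O(\log\ell)$ [13]. Start with the row $c\mapsto c$, which is $F_q$ for every letter $q$. Store the states in a trie and process them by increasing length.

Once $F_q$ is known, part (i) gives the transition row of $q$ by one overwrite for each child $qc$ in the trie.

If $q=q'c'$ is not a token, then $\sigma(\mathrm{tail}(q))=F_{q'}[c']$ is a shorter state. By (ii), its transition row is $F_q$.

For each token $w$ we also prepare the default rows of all rules $(x,w)$. Starting from $F_w$, overwrite entry $c$ by $wc$ for every child $wc$ with $c\in K_w$. By (i) and (iii), the resulting row holds $w\cdot c$ on $K_w$ and $c$ elsewhere. Then go through the rules $(w,c)$ with $c$ a letter, by increasing $\theta$, and overwrite entry $c$ by $wc$, keeping every version.

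By Lemma 2, the rules that $q=(x,w)$ does not beat form an initial segment of this order. By (iii) and (iv), $F_q$ is therefore one of the versions, and binary search finds it. Inductively, its entries on $K_q$ have at least two letters, so $c\in K_q$ is tested by $F_q[c]\ne c$.

Each trie edge causes at most three overwrites, which proves the bounds. ∎

**Theorem 5 (The decision).** For every dictionary of size $n$, finiteness of $R(D)$ is decided deterministically in time $O(n\log^3n)$.

*Proof.* By Theorem 4 and Lemma 7 it suffices to test each stage's prefix automaton for definiteness in time $O(\ell\log^3\ell)$, since the sizes $\ell$ sum to $O(n)$.

Write $q\sim_kq'$ if every word of length $k$ sends $q$ and $q'$ to the same state. Then $\sim_0$ is equality, and $q\sim_{k+1}q'$ exactly when $q\cdot c\sim_kq'\cdot c$ for all $c$. These relations increase with $k$. Their union $\sim$ is the least equivalence that identifies $q$ and $q'$ whenever it identifies $q\cdot c$ and $q'\cdot c$ for all $c$. The automaton is definite exactly when $\sim$ has one class.

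Represent each state by its own copy of the root of its transition row, and let the bottom nodes of the trees point to these copies. By Lemma 9 this gives a directed graph with $N=O(\ell\log\ell)$ vertices, each with two ordered successors. Let $\approx$ be the least equivalence that identifies two vertices whenever it identifies their left successors and their right successors.

On states, $\approx$ equals $\sim$. Climbing the trees shows that $\approx$ is closed under the rule defining $\sim$, so it contains $\sim$. Conversely, call two vertices of equal depth *alike* if the sequences of states below them are entrywise $\sim$-equivalent. Alike states are $\sim$-equivalent. Being alike is therefore closed under the rule defining $\approx$, and contains $\approx$.

The relation $\approx$ is a congruence closure, which the algorithm of Downey, Sethi and Tarjan [6] computes in time $O(N\log^2N)$. Each vertex is filed in a balanced search tree under the classes of its two successors, and a collision joins two classes. At a join the smaller class is renamed and the predecessors of its vertices are refiled. A vertex is renamed $O(\log N)$ times, so the $2N$ edges cause $O(N\log N)$ tree operations. The total is $O(\ell\log^3\ell)$. ∎

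Running this test before Theorem 3 gives $R(D)$ in time $O(n\log^3n)$ when it is infinite and $O(n\log^3n+mR(D))$ when it is finite. The verdict on finiteness is then never wrong.

## 7 Related work

The problem is from Berglund and van der Merwe [3]. The origin radius, the facts in Lemma 1, the episodes in Lemma 6 and the product that Proposition 1 compresses are taken from Nidhögg [11], the closest earlier work. Canonical adjacency is the bigram characterization of Vieira et al. [17]. A companion paper on dictionaries given as straight-line programs is announced in [11]. We have not seen it, and all our bounds concern the dictionary written out.

For one pass per rule, which is Definition 1 under the ordering condition, Theorem 1 restates the monotonic path property of Jiang and Gong [8, Theorem 4.2]. They also list the right-spine forest in preorder to make $I_t$ an interval. They use both for incremental tokenization, which Verma and Ying [16] speed up. We add the keys of Lemma 2, which extend the property to every dictionary, and its use as a linear system that determines the radius. The signed expansion (2) resembles the cluster method of Goulden and Jackson [7].

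The dimension count in Theorem 2 is a classical argument for weighted automata. Counts of this kind give linear synchronization delays for bijective automata and for complete unambiguous local automata [4, 2]. What is specific here is the representation of dimension $S$, which makes the bound sharp. Evaluating with fresh random values at each position is the usual zero test for weighted automata [9]. Equation (3) lowers its cost per position from the written-out size to the number of rules.

Definite automata and the relations $\sim_k$ are due to Perles, Rabin and Shamir [12] and Steinby [15]. They are applied in [11, Corollary 1] to an explicit token machine, with a test that merges blocks of states using binary trees, at a cost measured in the size of that machine. Theorem 4 lets us use automata with linearly many states instead. Their default rows adapt the failure links of Aho and Corasick [1].

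On the right side, Mamouras, Li and Yang [10] define the delay and bound it, and Dalirrooyfard and Ye [5] study online tokenization. The exact delay is computed in [11] by a product graph or, under the ordering condition, by a search with no polynomial bound. Corollary 2 replaces both.

## 8 Limitations

The exact radius is not computed in near-linear time in the worst case, since $mR(D)$ can be quadratic in $n$. Theorem 3 and Corollary 2 are Monte Carlo algorithms, which may with small probability return a value that is too low.

The near-linear test decides $R(D)$ and returns only a verdict. Verdicts for individual symbols and certifying inputs use Theorem 3 or Proposition 1, and the mirrored constant uses the latter. The label measure of [11] is not treated, and the algorithms have not been implemented.

## 9 Conclusion

The effect of a prepended string on the last token obeys a linear system with one equation per rule, whatever the order of the rules. Its dimension bounds every finite radius by the total length of the right operands. Its degree gives the exact radius at a cost proportional to the radius times the number of rules. Whether the radius is finite depends on the stages separately, and is decided within a polylogarithmic factor of the time needed to read the dictionary. It remains open whether the exact value can be found equally fast.
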